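\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\renewcommand{\leq}{\leqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Characteristic strips]{Characteristic strips and area-stationary surfaces \\ in the Heisenberg group $\hh^1$}
\author{Claude}
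\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the classification, due to Ritor\'e and Rosales, of the complete $C^2$ immersed volume-preserving area-stationary surfaces in $\hh^1$ with non-zero mean curvature and non-empty singular set. Their Alexandrov type theorem and their solution of the isoperimetric problem among $C^2$ regions follow.

The proof needs neither the structure theorem for the singular set nor the $C^2$ regularity of singular curves. The characteristic curves project to circular arcs, and we show that the angles at the two ends of these arcs have the same derivative. This one identity produces the spheres, the cylinders and the helicoidal surfaces.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}
\label{sec:intro}

The boundary of an isoperimetric region is a critical point of the area under a volume constraint, and it is natural to ask for all such critical points. In Euclidean space the compact embedded ones are round spheres, by Alexandrov's theorem. In the sub-Riemannian \emph{Heisenberg group} $\hh^1$ the role of round spheres is played by the surfaces $\sph_\la$ that P.~Pansu \cite{pansu} proposed as solutions to the isoperimetric problem.

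Let us recall the objects involved; precise definitions are in Section~\ref{sec:prelim}. The \emph{singular set} $\Sg_0$ of a surface $\Sg$ in $\hh^1$ is formed by the points with horizontal tangent plane. Its complement is foliated by horizontal curves, the \emph{characteristic curves}. If $\Sg$ is volume-preserving area-stationary, then these are geodesics with a common curvature $H$, the \emph{mean curvature} of $\Sg$, and they are orthogonal to any curve of singular points that they reach.

M.~Ritor\'e and C.~Rosales \cite[Theorems~6.1 and 6.11]{rr} classified the complete, connected, $C^2$ surfaces of this kind with $H\neq0$ and $\Sg_0\neq\emptyset$. They are the spheres $\sph_\la$, the cylinders $\mathcal S_\la$ and the helicoidal surfaces $\mathcal L_\la$. In particular, the spheres are the only compact examples, even among immersed surfaces \cite[Theorem~6.10]{rr}.

Their proof begins at the singular set. It relies on a theorem of J.-H.~Cheng, J.-F.~Hwang, A.~Malchiodi and P.~Yang \cite[Theorem~B]{chmy}, which says that $\Sg_0$ is made of isolated points and $C^1$ curves and describes the foliation near both. Isolated points lead to spheres. Singular curves are first shown to be $C^2$, so that one can differentiate the family of geodesics orthogonal to them, and a study of the resulting Jacobi fields shows that they are geodesics. This scheme was carried over to other space forms by A.~Hurtado and C.~Rosales \cite{hr1}, \cite{hr2}, and adapted to sub-Finsler norms by V.~Franceschi, R.~Monti, A.~Righini and M.~Sigalotti \cite{fmrs}.

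In this paper we prove the same results starting from the \emph{midpoints} of the characteristic curves, where the tangent plane is vertical. These points form $C^1$ curves in the regular set, by the implicit function theorem. Take $H=1/2$. The characteristic curves crossing such a curve project to arcs of unit circles
\[
z=c(\eps)+ie^{i\theta},\qquad \var(\eps)-\psi(\eps)<\theta<\var(\eps)+\psi(\eps),
\]
where $c'=\rho e^{i\var}$ and $0<\psi\leq\pi$. A priori the end angles $\var\pm\psi$ are only continuous. We show that orthogonality forces them to be differentiable, with
\begin{equation}
\label{eq:intro}
(\var+\psi)'=\rho\cos\psi=(\var-\psi)'.
\end{equation}
So $\psi$ is constant and the curve of centers $c$ has constant curvature $\cos\psi$. The value $\psi=\pi$ gives the sphere, $\psi=\pi/2$ gives the cylinder, and the other values give the helicoidal surfaces.

The gain is that the singular set does not have to be understood beforehand. All we use about it is Lemma~\ref{lem:singular}, an application of the implicit function theorem that does not involve the mean curvature. The alternative between points and curves, the foliation near an isolated point, and the smoothness of singular curves are all consequences of \eqref{eq:intro}. The classification uses no result from the literature on $\hh^1$.

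Several ingredients are not new. Lemma~\ref{lem:singular} is the elementary part of \cite[\S3]{chmy}. Proposition~\ref{prop:variation} is from \cite[\S4]{rr}, see also \cite{chy}; we include a short proof by differential forms. The idea that orthogonality at both ends forces characteristic curves to have constant length is that of \cite[Proposition~6.3]{rr}. Our function $f$ in \eqref{eq:omega} is a multiple of the vertical component of the Jacobi field used there, and \eqref{eq:tilt} is an integrated form of the Codazzi-like equation studied in \cite{chmy2}, \cite{cl} and \cite{cll}. Our contribution is the use of midpoints to reach the singular set (Lemma~\ref{lem:midpoints}) and the derivation of \eqref{eq:intro} without prior regularity (Proposition~\ref{prop:strip}).

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:variation} contains the first variation of area. In Section~\ref{sec:strips} we prove \eqref{eq:intro}. The classification and the Alexandrov type theorem are Theorems~\ref{th:main} and~\ref{th:alexandrov} in Section~\ref{sec:main}. Section~\ref{sec:iso} treats the isoperimetric problem.

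We finally mention recent preprints by W.-C.~Chen, W.-T.~Kao and C.-K.~Lien. In \cite{ckl1} they classify stable $C^2$ boundaries in $\hh^n$, $n\geqslant2$, by means of a different center map, which assigns a Pansu sphere to each point. In \cite{ckl2} they present a proof of Pansu's conjecture in $\hh^1$ without regularity assumptions. Both works rely on the second variation, which gives no information on surfaces that are merely stationary.

\section{\textbf{Preliminaries}}
\label{sec:prelim}

We write points of $\hh^1=\mathbb{C}\times\rr$ as $[z,t]$, with $z=x+iy$ and product $[z,t]*[z',t']=[z+z',t+t'+\im(z\overline z')]$. The forms $dx$, $dy$ and
\[
\omega:=dt+\im(\overline z\,dz)
\]
are left invariant, and $d\omega=2\,dx\wedge dy$. Let $\{X,Y,T\}$ be the dual frame. Lengths and angles are measured with the Riemannian metric that makes it orthonormal. A vector is \emph{horizontal} if it lies in $\ker\omega$. We identify horizontal vectors with complex numbers by means of $dz$, so that $\escpr{u,v}=\re(\overline uv)$. Two sets are \emph{congruent} if they differ by a left translation and a rotation about the $t$-axis. The \emph{dilations} are the maps $[z,t]\mapsto[rz,r^2t]$, $r>0$.

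A \emph{geodesic of curvature} $\la$ is a unit speed horizontal curve with $\ddot z=-2\la i\dot z$. It is determined by its initial point and velocity. Complete geodesics are the horizontal lifts of lines and circles of the $z$-plane. They are lines or helices, and so they are unbounded.

\begin{example}[Spheres]
\label{ex:spheres}
For $\la>0$, the geodesic segments of curvature $\la$ and length $\pi/\la$ issuing from the origin sweep out the surface $\sph_\la$. When $\la=1/2$ they are
\[
s\mapsto[\,iv\,(e^{-is}-1),\ s-\sin s\,],\qquad |v|=1,\quad 0\leq s\leq2\pi.
\]
Since $s-\sin s$ is increasing, two of them meet only at their ends, and $\sph_\la$ is homeomorphic to a sphere.
\end{example}

Throughout, $\Sg$ is an oriented surface without boundary with a $C^2$ immersion $\iota:\Sg\to\hh^1$. Points, curves, distances and completeness refer to $\Sg$ with the induced metric, whereas congruence refers to $\iota(\Sg)$. Let $N$ be the unit normal and $N_H$ its horizontal part. The Riemannian area form $d\Sg$ is the contraction of $dx\wedge dy\wedge\omega$ with $N$. Hence, on $\Sg$,
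\begin{equation}
\label{eq:forms}
dz\wedge\omega=iN_H\,d\Sg,\qquad dx\wedge dy=\escpr{N,T}\,d\Sg.
\end{equation}
The sub-Riemannian \emph{area} is the integral $A$ of $dA:=|N_H|\,d\Sg=|dz\wedge\omega|$.

The \emph{singular set} is $\Sg_0:=\{N_H=0\}$, and the other points are \emph{regular}. On $\Sg-\Sg_0$ the $C^1$ function $\zeta:=iN_H/|N_H|$ defines a unit horizontal tangent field $Z$, with $dz(Z)=\zeta$. Its maximal integral curves are the \emph{characteristic curves}. As $\omega(Z)=0$ and $dz\wedge\omega=\zeta\,dA$, any $1$-form $\alpha$ on $\Sg-\Sg_0$ satisfies
\begin{equation}
\label{eq:wedge}
\alpha\wedge\omega=\alpha(Z)\,dA.
\end{equation}
Writing locally $\zeta=e^{i\theta}$, the \emph{mean curvature} is defined by $-2H:=Z(\theta)$. This agrees with the definition in \cite{rr}. If $H$ is constant, then the characteristic curves are geodesics of curvature $H$. Reversing $N$ changes the sign of $H$, and a dilation divides $H$ by $r$.

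By a \emph{singular arc} we mean an embedded open $C^1$ arc contained in $\Sg_0$.

\begin{lemma}
\label{lem:singular}
Near any $p\in\Sg_0$, the function $z$ is a chart of $\Sg$ and $\Sg_0$ is contained in a $C^1$ curve. In particular, $\Sg_0$ has measure zero. If $p$ lies on a singular arc, then $\Sg_0$ coincides with this arc near $p$, and $\zeta$ extends continuously to it from both sides, with opposite values.
\end{lemma}

\begin{proof}
Near $p$ the surface is a graph $t=u(x,y)$, and $dz\wedge\omega=w\,dx\wedge dy$ with $w=(x+u_y)+i\,(y-u_x)$. Thus $\Sg_0=\{w=0\}$ and $\zeta=\pm w/|w|$, with a fixed sign. Since $(\re w)_x+(\im w)_y=2$, one of the $C^1$ functions $\re w$, $\im w$ has non-zero differential at $p$. Call it $b$, and complete it to a $C^1$ chart $(a,b)$. Then $\Sg_0\subset\{b=0\}$.

If $p$ lies on a singular arc, then $w(a,0)=0$ near $p$. So $w=b\,w_1$, where $w_1$ is continuous and has real or imaginary part equal to $1$. Therefore $\zeta=\pm\sgn(b)\,w_1/|w_1|$.
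\end{proof}

\section{\textbf{Area-stationary surfaces}}
\label{sec:variation}

A \emph{variation} of $\Sg$ is a $C^1$ path $\iota_s$ in the space of $C^1$ immersions, with $\iota_0=\iota$ and $\iota_s=\iota$ outside a fixed compact set. Let $U$ be its velocity at $s=0$. We denote by $A(s)$ the area and by $V(s)=-\int\iota_s^*(t\,dx\wedge dy)$ the signed volume, both computed over that compact set. For a compact embedded surface with its inner normal, the integral over all of $\Sg$ is the enclosed volume. By Stokes' theorem, $V'(0)=-\int_\Sg\escpr{U,N}\,d\Sg$. The surface is \emph{volume-preserving area-stationary} if $A'(0)=0$ whenever $V(s)$ is constant.

We will consider the following orthogonality condition.
\begin{itemize}
\item[(O)] \emph{A characteristic curve with an end on a singular arc meets that arc orthogonally.}
\end{itemize}

\begin{proposition}
\label{prop:variation}
If $\Sg$ is volume-preserving area-stationary, then $H$ is constant on $\Sg-\Sg_0$ and \emph{(O)} holds. If $\Sg$ is also compact, then $3A=8HV$, and so $H\neq0$.
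\end{proposition}

\begin{proof}
Put $\xi=dz(U)$ and $v=\omega(U)$. The form $dz\wedge\omega$ is closed in $\hh^1$, so the derivative of $\iota_s^*(dz\wedge\omega)$ at $s=0$ is $d(\xi\,\omega-v\,dz)$. As $\Sg_0$ has measure zero, dominated convergence gives
\[
A'(0)=\int_{\Sg-\Sg_0}\re\big(\overline\zeta\;d(\xi\,\omega-v\,dz)\big).
\]
This is linear in $U$. By the Lagrange multiplier rule (see \cite{bdce}) there is $\la\in\rr$ with $A'(0)=2\la V'(0)$ for every variation.

Take first $\xi=-i\zeta u$ and $v=0$, where $u$ is a real $C^1$ function with compact support in $\Sg-\Sg_0$. Then $V'(0)=-\int u\,dA$, while $A'(0)=\int u\,d\theta\wedge\omega=-2\int Hu\,dA$ by \eqref{eq:wedge}. Hence $H\equiv\la$.

Take next $U=vT$. With $\eta:=\escpr{\zeta,dz}$ we obtain
\[
\int_\Sg dv\wedge\eta=2H\int_\Sg v\,dx\wedge dy.
\]
Near a point of a singular arc, use the chart $(a,b)$ of Lemma~\ref{lem:singular} and let $v=v_0(a)\,\chi(b/\delta)$, where $v_0$ and $\chi$ have compact support and $\chi(0)=1$. Letting $\delta\to0$ we get $\int v_0\,(\eta^+-\eta^-)(\ptl_a)\,da=0$, where $\eta^\pm$ are the one-sided limits of $\eta$ on $\{b=0\}$. Since $\eta^-=-\eta^+$ and $v_0$ is arbitrary, $\eta^\pm(\ptl_a)=0$. So both limits of $Z$ are orthogonal to the arc, which proves (O).

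Finally, dilations multiply $A$ by $r^3$ and $V$ by $r^4$. For compact $\Sg$ they define a variation, and $A'(0)=2HV'(0)$ becomes $3A=8HV$.
\end{proof}

\begin{remark}
For non-compact surfaces, stationarity is defined in \cite[\S6]{rr} by requiring that $H$ be constant and that (O) hold. Our classification assumes only these two properties, so it applies under either definition.
\end{remark}

\section{\textbf{Characteristic strips}}
\label{sec:strips}

In this section $\Sg$ is complete and $H\equiv1/2$ on $\Sg-\Sg_0$. Thus $\theta$ decreases at unit speed along characteristic curves, and it can be used to parameterize them.

Let $m:I\to\Sg-\Sg_0$ be a $C^1$ curve transversal to $Z$, defined on an open interval, and write $\zeta(m(\eps))=e^{i\theta_0(\eps)}$ with $\theta_0$ of class $C^1$. Let $P(\eps,\theta)$ be the point reached from $m(\eps)$ by following $Z$ for time $\theta_0(\eps)-\theta$. The map $P$ is a $C^1$ local diffeomorphism on an open set $D\subset I\times\rr$, whose sections $D_\eps$ are intervals. In these coordinates $\zeta=e^{i\theta}$ and $\ptl_\theta=-Z$. Integrating $\ptl_\theta z=-e^{i\theta}$ and $\omega(\ptl_\theta)=0$ we find $C^1$ functions $c$ and $\tau$ such that
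\begin{equation}
\label{eq:param}
z=c(\eps)+ie^{i\theta},\qquad t=\tau(\eps)-\theta-\escpr{c(\eps),e^{i\theta}}.
\end{equation}
Differentiating, and setting $2k:=\tau'+\im(\overline c\,c')$, we get
\begin{equation}
\label{eq:omega}
\omega=-2f\,d\eps,\qquad f(\eps,\theta):=\escpr{c'(\eps),e^{i\theta}}-k(\eps).
\end{equation}
Also $dx\wedge dy=\ptl_\theta f\,d\eps\wedge d\theta$, and $dA=-2f\,d\eps\wedge d\theta$ by \eqref{eq:wedge}. The function $f$ has no zeros in $D$, because $P$ takes regular values. After reversing $\eps$ if necessary, we assume $f>0$ in $D$. From \eqref{eq:forms},
\begin{equation}
\label{eq:tilt}
\frac{\escpr{N,T}}{|N_H|}=-\frac{\ptl_\theta f}{2f}.
\end{equation}
We call a point \emph{vertical} if $\escpr{N,T}=0$. The vertical points form a closed subset of $\Sg$ disjoint from $\Sg_0$.

\begin{lemma}
\label{lem:length}
For each $\eps\in I$ exactly one of the following holds.
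\begin{itemize}
\item[(a)] $k<-|c'|$ and $D_\eps=\rr$.
\item[(b)] $c'=\rho e^{i\var}$ and $k=\rho\cos\psi$, with $\rho>0$ and $\psi\in(0,\pi]$, and $D_\eps=(\var-\psi,\var+\psi)$. The characteristic curve has two ends in $\Sg_0$, and its only vertical point is its midpoint $\theta=\var$.
\end{itemize}
In both cases, any point of the curve is within distance $\pi$, along the curve, of a vertical point. Moreover, $P$ extends continuously to $\widehat D:=\{(\eps,\theta):\theta\in\overline{D_\eps}\}$.
\end{lemma}

\begin{proof}
If $D_\eps=\rr$, then $f>0$ gives (a). Suppose $\theta_1$ is a finite endpoint of $D_\eps$. By completeness $P(\eps,\theta)$ converges to some $p\in\Sg$ as $\theta\to\theta_1$, and $p$ is singular by maximality of $D_\eps$. By \eqref{eq:param} the tangent vectors $\ptl_\eps(\iota\circ P)$ converge as well. Their limit is tangent to $\Sg$ at $p$, hence horizontal, so $f(\eps,\theta_1)=0$.

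Thus $D_\eps$ is a component of $\{f(\eps,\cdot)>0\}$, and $f(\eps,\cdot)$ takes both zero and positive values. It follows that
\begin{equation}
\label{eq:f}
f=\rho\,\big(\cos(\theta-\var)-\cos\psi\big)
\end{equation}
with $\rho$, $\var$, $\psi$ as in (b). The assertions on vertical points follow from \eqref{eq:tilt}.

Finally, $P$ is $1$-Lipschitz in $\theta$. If $(\eps_n,\theta_n)\to(\eps,\theta)$ in $\widehat D$ and $\theta'\in D_\eps$, then $P(\eps_n,\theta')\to P(\eps,\theta')$. So the upper limit of the distance from $P(\eps_n,\theta_n)$ to $P(\eps,\theta)$ is at most $2|\theta-\theta'|$, which is arbitrarily small.
\end{proof}

A characteristic curve of type (b) will be called \emph{finite}. On an interval of finite curves the functions $\rho$, $\psi$ and $\var$ are continuous, since $c'$ and $k$ are continuous and $|\var-\theta_0|<\pi$.

\begin{lemma}
\label{lem:midpoints}
Let $E$ be the set of midpoints of the finite characteristic curves.
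\begin{itemize}
\item[(i)] The union of the finite characteristic curves is open and closed in $\Sg-\Sg_0$.
\item[(ii)] Every singular point is an end of a finite characteristic curve.
\item[(iii)] $E$ is a one-dimensional $C^1$ submanifold, closed in $\Sg$ and transversal to $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Condition (a) is open in $\eps$. Suppose (b) holds at $\eps_0$ while (a) holds along a sequence $\eps_n\to\eps_0$. Then $\psi(\eps_0)=\pi$. Extend $\var$ near $\eps_0$ as a continuous argument of $c'$. The points $P(\eps_n,\var(\eps_n)+\pi)$ are vertical by \eqref{eq:tilt}, and they converge to the singular point $P(\eps_0,\var(\eps_0)+\pi)$. This is impossible.

(ii) Let $p\in\Sg_0$ and take regular points $q_n\to p$. Choose a vertical point on the characteristic curve of $q_n$, within distance $\pi$ of $q_n$ along it. By completeness, a subsequence of these points converges to a vertical, hence regular, point. Using a transversal through this point and passing to a further subsequence, we can write $q_n=P(\eps_n,\theta_n)$ with $(\eps_n,\theta_n)\to(\eps_0,\theta)$. If $D_{\eps_0}=\rr$, then $p=P(\eps_0,\theta)$ would be regular. So (b) holds at $\eps_0$, and near $\eps_0$ by (i). As $\var\pm\psi$ are continuous, $(\eps_0,\theta)\in\widehat D$ and $p=P(\eps_0,\theta)$.

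(iii) By (i), $E$ is open and closed in the zero set of the $C^1$ function $\escpr{N,T}$. By \eqref{eq:tilt} and \eqref{eq:f}, the derivative of this function along $Z$ does not vanish on $E$.
\end{proof}

Now we take as transversal $m$ a component of $E$, parameterized by arc-length. It is defined on all of $\rr$, since $E$ is closed in a complete surface; it is periodic if the component is compact. For this choice $\var=\theta_0$ is of class $C^1$. We call $P(D)$ an \emph{open strip} and $P(\widehat D)$ a \emph{closed strip}. Open strips are pairwise disjoint open sets that cover the finite characteristic curves. The \emph{edges} of the strip are the continuous paths in $\Sg_0$ given by
\[
p_\pm(\eps):=P(\eps,\theta_\pm(\eps)),\qquad\theta_\pm:=\var\pm\psi.
\]
Their projections to the plane are $z_\pm=c+ie^{i\theta_\pm}$. The characteristic curves run from $p_+$ to $p_-$.

\begin{proposition}
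\label{prop:strip}
Suppose that \emph{(O)} holds, or that an edge of the strip contains an isolated singular point. Then $\theta_\pm$ are differentiable and
\begin{equation}
\label{eq:key}
\theta_+'=\theta_-'=\rho\cos\psi.
\end{equation}
The functions $\psi$ and $\rho$ are constant, and $\psi=\pi$ under the second hypothesis. If $\psi=\pi$, then both edges are points. If $\psi<\pi$, then both are complete geodesics, whose projections have planar curvature $\cot\psi$ and velocity
\begin{equation}
\label{eq:edges}
z_\pm'=\mp i\rho\sin\psi\;e^{i\theta_\pm}.
\end{equation}
\end{proposition}

\begin{proof}
Assume (O). Fix a sign and $\eps_0\in\rr$, put $\zeta_0=e^{i\theta_\pm(\eps_0)}$, and denote by $\Delta$ the increments from $\eps_0$ to $\eps$. We claim that
\begin{equation}
\label{eq:chord}
\escpr{\zeta_0,\Delta z_\pm}=o(|\Delta z_\pm|)\qquad\text{as }\eps\to\eps_0.
\end{equation}
This is trivial if $p_\pm$ is constant near $\eps_0$. Otherwise, by Lemma~\ref{lem:singular}, $p_\pm$ maps each small interval around $\eps_0$ onto a non-degenerate subarc of a fixed $C^1$ curve $C$. So there are $\eps_n\to\eps_0$ such that $p_\pm(\eps_n)$ lies on a singular arc inside $C$. By (O), $e^{i\theta_\pm(\eps_n)}$ is normal to $z(C)$ at $z_\pm(\eps_n)$. By continuity, $\zeta_0$ is normal to $z(C)$ at $z_\pm(\eps_0)$, and \eqref{eq:chord} follows.

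On the other hand, as $c$ is $C^1$ and $\theta_\pm$ is continuous,
\[
\Delta z_\pm=c'(\eps_0)\,\Delta\eps-\zeta_0\,\Delta\theta_\pm+o(|\Delta\eps|+|\Delta\theta_\pm|).
\]
Taking the scalar product with $\zeta_0$ and using \eqref{eq:chord} we obtain
\[
\Delta\theta_\pm=(\rho\cos\psi)(\eps_0)\,\Delta\eps+o(|\Delta\eps|+|\Delta\theta_\pm|).
\]
Hence $\Delta\theta_\pm=O(|\Delta\eps|)$, and \eqref{eq:key} is proved.

Assume instead that an edge $p_\pm$ contains an isolated singular point. Then this edge is constant, so the corresponding $\theta_\pm$ is $C^1$ and $\rho e^{i\var}=c'=\theta_\pm'e^{i\theta_\pm}$. This forces $\psi\equiv\pi$ and $\theta_\pm'=-\rho$. As $\theta_+-\theta_-=2\pi$, we have \eqref{eq:key} again.

Subtracting and adding the two equations in \eqref{eq:key}, we see that $\psi$ is constant and $\var'=\rho\cos\psi$. By \eqref{eq:param} and \eqref{eq:omega},
\[
1=|m'|^2=(\rho-\var')^2+4\rho^2(1-\cos\psi)^2=5\rho^2(1-\cos\psi)^2,
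\]
so $\rho$ is constant too. Moreover $z_\pm'=\rho\,(e^{\mp i\psi}-\cos\psi)\,e^{i\theta_\pm}$, which is \eqref{eq:edges}.

Recall that $z$ is a chart near each singular point. If $\psi=\pi$, then $z_\pm'=0$ and the edges are constant. If $\psi<\pi$, they are $C^1$ curves of singular points, hence horizontal. Their projections have constant speed $\rho\sin\psi$ and turn at the constant rate $\rho\cos\psi$. So the edges are complete geodesics.
\end{proof}

\section{\textbf{Complete area-stationary surfaces with singular points}}
\label{sec:main}

We first recall how the non-compact models are defined in \cite[Examples~6.6 and~6.7]{rr}.

\begin{example}[Cylindrical and helicoidal surfaces]
\label{ex:chains}
Let $\Ga$ be a complete geodesic whose projection has planar curvature $h$, and let $-\Ga$ be the reversed curve. For $\mu\neq0$, define $\ell\in(0,\pi/|\mu|)$ by $2\mu\cot(\mu\ell)=h$. The \emph{band} $B_\mu(\Ga)$ is the union of the geodesic segments of curvature $\mu$ and length $\ell$ that leave $\Ga$ with velocity $i\dot\Ga$. Their far ends trace another geodesic $\Ga^*$, which we orient so that $B_\mu(\Ga)=B_{-\mu}(\Ga^*)$. (For the bands that occur below, this last fact is contained in Proposition~\ref{prop:strip}.)

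Start with $B_\la(\Ga)$ and $B_\la(-\Ga)$. Each time a band $B_\mu(\Lambda)$ has been included, include also the band $B_{-\mu}(-\Lambda^*)$ on the other side of its far edge. Let $\mathcal C_\la(\Ga)$ be the union of all these bands. If $\Ga$ is a line, the first two bands close up and $\mathcal C_\la(\Ga)$ is congruent with the \emph{cylinder} $\mathcal S_\la$. If $\Ga$ is a helix, it is congruent with a \emph{helicoidal surface} $\mathcal L_\la$, which depends also on the radius of $\Ga$.
\end{example}

\begin{theorem}
\label{th:main}
Let $\Sg$ be a complete, connected, oriented $C^2$ surface immersed in $\hh^1$, with $\Sg_0\neq\emptyset$ and constant mean curvature $H\neq0$ on $\Sg-\Sg_0$. Choose the normal so that $H>0$.
\begin{itemize}
\item[(i)] If some singular point is isolated, then $\Sg$ is embedded and congruent with $\sph_H$.
\item[(ii)] If no singular point is isolated and \emph{(O)} holds, then the components of $\Sg_0$ are complete geodesics, and $\Sg$ is congruent with $\mathcal S_H$ or with a surface $\mathcal L_H$.
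\end{itemize}
In particular, these are the only possibilities when $\Sg$ is volume-preserving area-stationary.
\end{theorem}

\begin{proof}
Dilations preserve all the hypotheses, so we may assume $H=1/2$. By Lemma~\ref{lem:midpoints}~(ii), every singular point lies on an edge of a strip.

Suppose first that some strip satisfies \eqref{eq:key} with $\psi=\pi$. By Proposition~\ref{prop:strip} this happens in case (i). The strip consists of geodesics of length $2\pi$ from a point $p_+$ to a point $p_-$, and we may assume $\iota(p_+)=0$. Their initial velocities $e^{i\theta_+}$ fill the unit circle, since $\theta_+'=-\rho$. Two of them with the same initial velocity coincide in $\Sg$, because $\iota$ is locally injective. So the closed strip is compact, and $\iota$ maps it bijectively, hence homeomorphically, onto $\sph_{1/2}$. By invariance of domain it is open in $\Sg$, and so it equals $\Sg$. This proves (i). As $\Sg_0=\{p_+,p_-\}$, it also shows that every strip has $\psi<\pi$ in case (ii).

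Consider case (ii). The characteristic curves of a strip have length $2\psi$, and the projections of its edges have curvature $\cot\psi$. By \eqref{eq:edges}, the image of the closed strip is therefore the band
\[
B_{1/2}(\iota\circ p_+)=B_{-1/2}(\iota\circ p_-).
\]
Let $p$ be a singular point and $\Ga$ an edge through it. By Lemma~\ref{lem:singular}, $\Sg_0$ coincides with $\Ga$ near $p$, and $Z$ extends continuously to $\Ga$ from both sides with opposite values. These values are orthogonal to $\Ga$. So the characteristic curve through any regular point near $p$ reaches $\Ga$ in a short time, either forwards on both sides or backwards on both sides. It is then finite, by Lemma~\ref{lem:length}. Each side of $\Ga$ near $p$, being connected, thus lies in a single open strip. This strip has an edge that shares an arc with $\Ga$, and hence is $\Ga$ up to parameterization. We conclude that the two closed strips cover a neighborhood of $p$, and that their images are $B_\mu(\iota\circ\Ga)$ and $B_\mu(-\iota\circ\Ga)$ for the same $\mu=\pm1/2$.

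Call two strips equivalent if one can pass from one to the other by crossing finitely many edges. By the previous paragraph, the union of the closed strips in a class is open, and different classes give disjoint sets. The rest of $\Sg$ is the union of the characteristic curves that are not finite, which is open by Lemma~\ref{lem:midpoints}~(i). As $\Sg$ is connected, a single class covers it. Crossing an edge is exactly the inductive step in Example~\ref{ex:chains}. Hence $\iota(\Sg)=\mathcal C_{1/2}(\iota\circ p_+)$, where $p_+$ is the initial edge of any strip. This proves (ii).

The last assertion follows from Proposition~\ref{prop:variation}.
\end{proof}

\begin{theorem}[Alexandrov type theorem]
\label{th:alexandrov}
A compact, connected, oriented $C^2$ surface immersed in $\hh^1$ which is volume-preserving area-stationary is embedded and congruent with the sphere $\sph_{|H|}$.
\end{theorem}

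\begin{proof}
By Proposition~\ref{prop:variation}, $H$ is a non-zero constant and (O) holds. Being compact, $\Sg$ contains no complete geodesic. This excludes $\Sg_0=\emptyset$, since $Z$ would then be a complete vector field. It also excludes case (ii) of Theorem~\ref{th:main}. So case (i) holds.
\end{proof}

\section{\textbf{Isoperimetric regions of class $C^2$}}
\label{sec:iso}

An \emph{isoperimetric region} is a set of finite positive volume with the least sub-Riemannian perimeter among all sets of that volume. For a set with $C^1$ boundary the perimeter is the area $A$ of the boundary. G.~P.~Leonardi and S.~Rigot \cite{lr} proved that every isoperimetric region is bounded, up to a null set. With this fact we recover \cite[Theorem~7.2]{rr}.

\begin{theorem}
An isoperimetric region $\Om\subset\hh^1$ with $C^2$ boundary is congruent with the ball enclosed by some $\sph_\la$.
\end{theorem}

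\begin{proof}
Orient the compact surface $\ptl\Om$ by the inner normal. Both $\ptl\Om$ and each of its components are volume-preserving area-stationary. Proposition~\ref{prop:variation} does not require connectedness, so all components have the same mean curvature $H$, and $H>0$ because $3A=8HV$. By Theorem~\ref{th:alexandrov} each component is congruent with $\sph_H$. The identity $3A=8HV$ for that component shows that its signed volume is positive, so $N$ points into the ball it encloses. Hence no component surrounds another, and $\Om$ is a disjoint union of $n$ congruent balls. The quotient $A^4/V^3$ is invariant under dilations, and for $\Om$ it is $n$ times that of one ball. Since $\Om$ minimizes it, $n=1$.
\end{proof}

\end{document}
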